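\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}
\title[SODs from Mori contractions]{Semi-orthogonal decompositions from Mori
contractions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

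\begin{abstract}
We construct semi-orthogonal decompositions from $K$-negative contractions of
smooth projective varieties of any dimension, without classifying the
contractions. For a family of fibres over a smooth base whose total space is a
local complete intersection with rational singularities, we show that one Euler
characteristic decides whether the derived category of the base embeds by
pull-back and push-forward. It always does when the family is the exceptional
locus of a birational contraction. We prove the same for every flip which is
resolved by blowing up such a locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A step of the minimal model program ought to split a piece off the derived
category of coherent sheaves, as the blow-down of a smooth centre \cite{Or} and
the standard flip \cite{BO,BFR} do. Okawa \cite{Ok}, who proved that curves of
positive genus have no non-trivial semi-orthogonal decomposition (SOD), recorded
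the following consequence of this picture. It is \cite[Conjecture 1.1]{KO}. We
work over $\CC$.

\begin{conj}\label{conj}
If $X$ is a smooth projective variety and $K_X$ is not nef, then $D^b(X)$ has a
non-trivial SOD.
\end{conj}

The converse fails already for surfaces; see \cite{KO,Pi} for conditions on
$K_X$ which do exclude SODs.

By a \emph{Mori contraction} we mean a surjection $f\colon X\to Y$ with connected
fibres from a smooth projective variety onto a normal projective one, such that
$-K_X$ is $f$-ample. If $K_X$ is not nef, there is one which is not an
isomorphism. It yields an SOD if $Y$ is smooth, or if $f$ is elementary and
contracts a divisor to a point. Wu and Zhang \cite{WZ} combined these two facts
with the classification of contractions, and with a study of special surface
fibres, to prove Conjecture \ref{conj} in dimensions three and four. No such
classification is available in arbitrary dimension. There the known SODs for
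flips rely on a specific model, such as a toric one \cite{Ka2}, a variation of
GIT quotients \cite{BFK,HL} or a homogeneous one \cite{LX}.

This paper gives a construction which needs no model. Let $f\colon X\to Y$ be a
Mori contraction, $S\subsetneq Y$ an irreducible closed subvariety, $Z$ its
normalization and $W=f^{-1}(S)_{\mathrm{red}}$. We assume throughout that
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
W\text{ is a local complete intersection with rational singularities,}\\
\text{and }Z\text{ is smooth.}
\end{gathered}
\end{equation}
The first condition holds if $W$ is smooth, and the second if $\dim S\le1$. The
variety $W$ is irreducible and has Gorenstein canonical singularities. Let
$j\colon W\to X$ and $w\colon W\to Z$ be the natural maps, $F$ a general fibre of
$w$, $N$ the normal bundle of $W$, and $\EE=N^\vee$. Put
\[
n=\dim X,\quad r=\operatorname{rank}N,\quad d=\dim F,\quad
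\nu=\sum_{p=0}^r(-1)^p\chi(F,\Lambda^pN|_F).
\]
Fix a line bundle $L$ and an integer $\iota\ge1$ such that
$\omega_X\otimes L^{\iota}$ is a pull-back from $Y$; one can always take
$L=\omega_X^{-1}$ and $\iota=1$. Set
\[
\Phi=j_*\circ Lw^*\colon D^b(Z)\to D^b(X),\qquad \Phi_k=\Phi(-)\otimes L^{-k}.
\]
We ask when $\Phi$ is fully faithful, and when there is an SOD
\begin{equation}\label{sod}
D^b(X)=\langle\Phi_\iota D^b(Z),\dots,\Phi_1D^b(Z),\mathcal D\rangle
\quad\text{with}\quad Lf^*\Perf(Y)\subset\mathcal D .
\end{equation}
If $\Phi$ is fully faithful, its image is a non-zero admissible subcategory
supported on $W$, so Conjecture \ref{conj} holds for $X$.

\begin{theo}\label{main}
Assume \eqref{star}, and that the scheme $f^{-1}(S)$ is reduced.
\begin{enumerate}[\rm(1)]
\item $\Phi$ is fully faithful if and only if $\nu=1$.
\item Suppose that $S$ has an open neighbourhood $U$ such that
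$X^\circ=f^{-1}(U\setminus S)$ satisfies
\begin{equation}\label{defect}
\dim(X^\circ\times_YX^\circ)<2\dim W-\dim Z .
\end{equation}
Then $\Phi$ is fully faithful and \eqref{sod} holds.
\end{enumerate}
\end{theo}

When $S$ is a point, (1) says that the structure sheaf of the fibre is
exceptional as soon as it is numerically exceptional. For exceptional loci of
birational contractions no numerical condition is left.

\begin{theo}\label{birational}
Assume \eqref{star}, that $f$ is birational, and that $W$ is a connected
component of its exceptional locus. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item the scheme $f^{-1}(S)$ is reduced;
\item $\EE$ is $w$-ample;
\item $W$ is smooth and $\EE$ is $w$-nef.
\end{enumerate}
Then $\Phi$ is fully faithful and \eqref{sod} holds.
\end{theo}

\begin{cor}\label{flip}
Let $f$ be a flipping contraction whose exceptional locus $W$ satisfies
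\eqref{star}. If the flip $X\dashrightarrow X^+$ becomes a morphism on the
blow-up of $X$ along $W$, then $\Phi$ is fully faithful and \eqref{sod} holds.
\end{cor}

In these statements $w$ need not be flat, its fibres need not be homogeneous, $N$
need not split, and $Y$ and $X^+$ may be singular. For instance, every Fano
manifold $F$ with an ample bundle $\EE$ such that $-K_F-\det\EE$ is ample occurs
in Theorem \ref{birational}: contract the section of $\PP(\EE\oplus\OO_F)$
defined by the quotient $\OO_F$. (Projective bundles parametrize quotients.) A
ramified cover of the target gives such an example with $X$ of general type.

We do not prove Conjecture \ref{conj} in full. Some contractions fall outside
our hypotheses (Remark \ref{limits}), including some of those treated in
\cite{WZ}. The next case to consider seems to be the following.

\begin{prob}
Let $F$ be a reduced fibre of a birational Mori contraction which is a connected
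component of the exceptional locus. Is $\OO_F$ exceptional, whatever the
singularities of $F$?
\end{prob}

To prove Theorem \ref{main} we pass from $f$, whose target is singular, to a
dual $K$-negative morphism whose target is smooth. This passage is the linear
case of homological projective duality \cite[Section 8]{Ku}, and the use of its
Koszul complex is the geometric method of Kempf and Weyman
\cite[Chapter 5]{We}. We then count the connected components of a general fibre
of the dual morphism by vanishing cycles. The left hand side of \eqref{defect}
measures the defect of semismallness of \cite{dCM}. The study of Mori
contractions through nef conormal bundles goes back to \cite{AW}.

\section{Proof}\label{Proof}

This section is devoted to Theorem \ref{main}. It rests on the following lemma.

\begin{lem}\label{key}
Assume that $f^{-1}(S)$ is reduced. Let $Y_0\subset Y$ be an affine open set
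meeting $S$, and $V\subset H^0(Y_0,\mathcal I_S)$ a finite dimensional subspace
generating $\mathcal I_S$ on $Y_0$. For $t\in V$, let $F_t$ be the zero scheme
of the induced section of $\EE|_F$.
\begin{enumerate}[\rm(1)]
\item For general $F$ and $t$, the scheme $F_t$ is empty or normal of pure
dimension $d-r$, and it has exactly $\nu$ connected components.
\item If $\nu=1$, then
\begin{equation}\tag{$V_k$}
Rw_*(\Lambda^pN\otimes L^{-k})=0\quad\text{for all }p\ge1
\end{equation}
holds for $k=0$. If moreover $d>r$, it holds for $0\le k<\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions are local over $Y$, so we replace $W$ and $Z$ by the inverse
images of $Y_0$. Since $\mathcal I_S\OO_X=\mathcal I_W$, the map
$V\otimes\OO_W\to\EE$ is surjective. Consider the total space of its kernel,
\[
W^\vee=\{(x,t)\in W\times V\mid t(x)=0\text{ in }\EE|_x\},
\]
and the projective morphism $g\colon W^\vee\to Z\times V$. The fibres of $g$ over
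general points are the schemes $F_t$. As a vector bundle over $W$, the variety
$W^\vee$ has Gorenstein canonical singularities. It is the zero scheme of a
regular section of the pull-back of $\EE$ to $W\times V$. By adjunction,
$\omega_{W^\vee}$ is therefore the pull-back of
\[
\omega_W\otimes\det\EE\cong\omega_X|_W .
\]
Thus $L^{-k}\otimes\omega_{W^\vee}^{-1}$ is $g$-ample for $k<\iota$, and
Kawamata--Viehweg vanishing gives
\begin{equation}\label{KV}
R^ig_*L^{-k}=0\qquad(i>0,\ 0\le k<\iota).
\end{equation}

A general fibre $F_t$ of $g$ is empty or normal of pure dimension $d-r$, because
$W^\vee$ is normal and irreducible. By \eqref{KV} and generic base change,
$\chi(\OO_{F_t})$ is the number of its connected components. The Koszul
resolution on $F$ shows that $\chi(\OO_{F_t})=\nu$. This proves (1).

The Koszul resolution of $\OO_{W^\vee}$ on $W\times V$ has terms $\Lambda^pN$,
and its differentials vanish along $W\times\{0\}$. So base change along
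$i\colon Z\times\{0\}\to Z\times V$ gives
\begin{equation}\label{restriction}
Li^*Rg_*L^{-k}\cong\bigoplus_{p=0}^rRw_*(\Lambda^pN\otimes L^{-k})[p].
\end{equation}
Let $\nu=1$. Then $g$ is surjective, and its Stein factorization is finite and
birational over the smooth variety $Z\times V$. Hence
$Rg_*\OO_{W^\vee}=\OO_{Z\times V}$, and for $k=0$ the left hand side of
\eqref{restriction} is $\OO_Z$. This object is indecomposable and the summand
with $p=0$ is non-zero, so the other summands vanish.

If $d>r$ and $0<k<\iota$, the torsion free sheaf $g_*L^{-k}$ is zero, since
$L^{-k}$ has no sections on $F_t$. By \eqref{KV}, both sides of
\eqref{restriction} vanish.
\end{proof}

\begin{lem}\label{formal}
Assume that $\EE$ is $w$-nef. If $(V_0)$ holds, then $\Phi$ is fully faithful.
If $d>0$ and $(V_k)$ holds for $0\le k<\iota$, then \eqref{sod} holds.
\end{lem}

\begin{proof}
For $0\le k<\iota$, the line bundle
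$L^{-k}\otimes\omega_W^{-1}=L^{-k}\otimes\omega_X^{-1}\otimes\det\EE$ is
$w$-ample, so $Rw_*L^{-k}=w_*L^{-k}$. This sheaf is $\OO_Z$ if $k=0$, and it is
zero if $k>0$ and $d>0$.

Let $G,G'$ be vector bundles on $Z$. Since $j$ is a regular embedding, the
local-to-global spectral sequence converging to
$\Ext^{p+q}_X(\Phi_aG,\Phi_bG')$ has
\[
E_2^{q,p}=H^q\bigl(Z,\,G^\vee\otimes G'\otimes
Rw_*(\Lambda^pN\otimes L^{a-b})\bigr).
\]
For $a=b$, condition $(V_0)$ leaves only the terms
$E_2^{q,0}=\Ext^q_Z(G,G')$, and the edge map is the map induced by $\Phi_a$.
Vector bundles generate $D^b(Z)$, so $\Phi_a$ is fully faithful. Its image is
admissible, as $Z$ is smooth and projective.

Under the second set of assumptions all terms vanish for $0<b-a<\iota$, which
gives the semi-orthogonality. Define $\mathcal D$ as the left orthogonal of the
images of $\Phi_1,\dots,\Phi_\iota$. By adjunction it contains $Lf^*\Perf(Y)$
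provided that $Rw_*L^{-k}=0$ for $1\le k\le\iota$. Only $k=\iota$ remains, that
is, the vanishing of $Rw_*(\omega_X|_W)$. Up to a shift, this complex is the
Grothendieck dual of $Rw_*\det N$, which is zero by $(V_0)$.
\end{proof}

To compute $\nu$ we use a \emph{slice}. Intersect $Y$ with $\dim S$ general very
ample divisors, choose a point $y$ of $S$ in the intersection, and let $Y'$ be a
small affine neighbourhood of $y$ in the intersection. By Bertini's theorem,
$X'=f^{-1}(Y')$ is smooth of dimension $d+r$, the scheme $S\cap Y'$ is the
reduced point $y$, and $W\cap X'=F$ is a general fibre of $w$. It is a local
complete intersection with rational singularities, and
\[
N_{F/X'}=N|_F,\qquad\omega_{X'}|_F\cong\omega_X|_F .
\]

We write $\psi$ and $\varphi$ for the nearby and vanishing cycle functors,
shifted so that they are exact for the perverse $t$-structure. They commute
with proper direct images; see \cite[Sections 4.2 and 5.2]{Di}.

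\begin{prop}\label{connected}
If $f^{-1}(S)$ is reduced and \eqref{defect} holds, then $d>r$ and $\nu=1$.
\end{prop}

\begin{proof}
The right hand side of \eqref{defect} is $n+d-r$, and the left hand side is at
least $n$. So $m:=d-r$ is positive. Fix $V$ as in Lemma \ref{key}, and take a
slice with $Y'\subset Y_0\cap U$. Then \eqref{defect} gives
\[
\dim\bigl((X'\setminus F)\times_{Y'}(X'\setminus F)\bigr)\le2d-1 .
\]

Set $K=Rf_*\QQ_{X'}[d+r]$. The sheaf $\mathcal H^k(K)$ is supported where the
fibres have dimension at least $(d+r+k)/2$. Away from $y$, its support therefore
has dimension at most $m-1-k$. At $y$, its stalk is $H^{d+r+k}(F,\QQ)$, which is
zero for $k>m$. It follows that $K\in\pD^{\le m}$, and that $P:=\pH^m(K)$ is the
skyscraper sheaf at $y$ with stalk
\[
\mathcal H^m(K)_y=H^{2d}(F,\QQ)=\QQ .
\]

\begin{claim}
$\nu\ge1$.
\end{claim}

The complex $K$ is Verdier self-dual. Hence $K\in\pD^{\ge-m}$, and
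$\pH^{-m}(K)$ is the skyscraper sheaf at $y$ with stalk $H^{2r}_F(X',\QQ)$. This
group is spanned by the class of $F$. Let $\eta$ be an $f$-ample class. The
relative hard Lefschetz theorem \cite[6.2.10]{BBD} says that
$\eta^m\colon\pH^{-m}(K)\to\pH^m(K)$ is an isomorphism. On stalks it is the
composite
\[
H^{2r}_F(X',\QQ)\longrightarrow H^{2r}(F,\QQ)
\xrightarrow{\ \eta^m\ }H^{2d}(F,\QQ).
\]
By the self-intersection formula, $\int_F\eta^mc_r(N)\ne0$. So every section of
$\EE|_F$ has a zero, and the claim follows from Lemma \ref{key}(1).

\begin{claim}
$\nu\le1$.
\end{claim}

Take a general $t\in V$, regarded as a function on $Y'$, and consider the
perverse sheaf $\mathcal P=\varphi_{t\circ f}(\QQ_{X'}[d+r])$. We have
$Rf_*\mathcal P=\varphi_tK\in\pD^{\le m}$. Since $P$ is supported in
$\{t=0\}$, we also have $\pH^m(\varphi_tK)=\varphi_tP=P$. Taking stalks at $y$,
we obtain
\begin{equation}\label{one}
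H^m(F,\mathcal P|_F)\cong\QQ .
\end{equation}

Put $B=F_t\cap\Sing F$ and $F_t^\circ=F_t\setminus B$. As $F$ is normal and $V$
generates $\EE|_F$, we have $\dim B\le m-2$, and the section $t$ vanishes
transversally along $F_t^\circ$.

Near a smooth point $x$ of $F$, choose coordinates in which
$F=\{v_1=\dots=v_r=0\}$, and write $t\circ f=\sum a_iv_i$. The functions
$a_i|_F$ are the components of the section $t$. If $x\notin F_t$, then
$t\circ f$ is smooth at $x$ and $\mathcal P_x=0$. If $x\in F_t^\circ$, then
$a_1,\dots,a_r,v_1,\dots,v_r$ are part of a coordinate system on $X'$. The
inclusion of the Milnor fibre $\{\sum a_iv_i=\varepsilon\}$ into the complement
of $F$ in a small ball is then a homotopy equivalence. Both have the homotopy
type of the sphere $S^{2r-1}$ in the normal space of $F$, which is canonically
oriented. Hence $\mathcal P|_{F_t^\circ}$ is the constant sheaf $\QQ[m]$.

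Consequently $\mathcal P|_{F\setminus B}$ is supported on the two disjoint
closed subsets $F_t^\circ$ and $(\Sing F)\setminus B$ of $F\setminus B$. Thus
$H^m_c(F\setminus B,\mathcal P)$ has the direct summand
$H^{2m}_c(F_t^\circ,\QQ)$, whose dimension is $\nu$ by Lemma \ref{key}(1).

The support of $\mathcal H^i(\mathcal P)|_B$ has dimension at most
$\min(-i,\dim B)$, so this sheaf has no cohomology in degrees above
$\dim B-i$. Hence $H^k(B,\mathcal P)=0$ for $k\ge m-1$, and
$H^m_c(F\setminus B,\mathcal P)\cong H^m(F,\mathcal P)$. Now \eqref{one} gives
$\nu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $f^{-1}(S)$ is reduced, $\EE$ is relatively globally generated, hence
$w$-nef. If $\nu=1$, then $\Phi$ is fully faithful by Lemmas \ref{key} and
\ref{formal}. Conversely, let $\Phi$ be fully faithful and let $z\in Z$ be
general. Then $\Phi\OO_z=\OO_F$ and
$\mathcal Ext^p_X(\OO_W,\OO_F)=\Lambda^pN|_F$, so
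\[
\nu=\chi(\Phi\OO_Z,\Phi\OO_z)=\chi(\OO_Z,\OO_z)=1 .
\]
Part (2) follows from Proposition \ref{connected} and the same two lemmas.
\end{proof}

\begin{rem}\label{limits}
\begin{enumerate}
\item The inequality \eqref{defect} has to be strict. Let $f$ be the blow-up of
$\PP^4$ along the cone over a twisted cubic, and $S$ the vertex. Then $X$ is
smooth, $W=\PP^2$, and $\EE=\OO^{\oplus4}/\OO(-1)^{\oplus2}$. Both sides of
\eqref{defect} equal $4$, while $\nu=c_2(\EE)=3$.
\item Let $\mathcal U$ be the tautological subbundle on $\mathrm{Gr}(2,4)$. The
total space of $\mathcal U^{\oplus3}$ has a $K$-negative small contraction onto
the $4\times3$ matrices of rank at most two. The exceptional locus maps onto the
matrices of rank at most one, a singular normal variety. For the fibre over the
origin we have $d<r$, hence $\nu=0$. So our theorems give nothing for this local
model, although it has an SOD by \cite{To}.
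\end{enumerate}
\end{rem}

\section{Birational contractions}\label{Birational}

We now turn to Theorem \ref{birational}. We use the Ionescu--Wi\'sniewski
inequality in the following form; see the proof of \cite[Theorem 1.1]{Wi}, or
\cite[II.5.8 and IV.2.6]{Ko}.

\begin{lem}\label{IW}
Let $h\colon M\to T$ be a projective birational morphism, with $M$ smooth and
$-K_M$ ample over $T$. Let $B$ be an irreducible component of the union of the
curves contracted by $h$, and $x\in B$ a general point. Then there is an
irreducible family of rational curves in $B$ through $x$, contracted by $h$ and
of anticanonical degree $\ell\ge1$, whose union has dimension at least
$\dim M-\dim B+\ell-1$.
\end{lem}

\begin{lem}\label{ample}
Let $f\colon X\to Y$ be a projective morphism of quasi-projective varieties,
with $X$ smooth and $-K_X$ ample over $Y$. Let $W\subsetneq X$ be a smooth
subvariety with $W=f^{-1}(f(W))$ as sets, such that $f$ is an embedding on
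$X\setminus W$. If the conormal bundle $\EE$ of $W$ is nef over $Y$, then it is
ample over $Y$.
\end{lem}

\begin{proof}
Let $\sigma\colon M\to X$ be the blow-up along $W$, with exceptional divisor
$E=\PP(\EE)$, and put $n=\dim X$ and $r=\operatorname{rank}\EE$. The curves
contracted over $Y$ lie in $E$, and $\OO(-E)|_E=\OO(1)$. So $-E$ is nef over
$Y$, and $-K_M=-\sigma^*K_X-(r-1)E$ is ample over $Y$.

By the relative base point free theorem \cite[Theorem 3.24]{KM}, there is a
morphism $h\colon M\to T$ over $Y$ with $h_*\OO_M=\OO_T$, such that $\OO(-E)$ is
the pull-back of a line bundle which is ample over $Y$. The canonical section of
$\OO(E)$ descends, so $E=h^*E_0$ for a Cartier divisor $E_0$ on $T$. The map $h$
is an isomorphism outside $E$, and we have to show that it contracts no curve.

Let $s$ be a local equation of $E_0$. Then $s\circ h$ is smooth along $E$, so
\[
Rh_*\QQ_E[n-1]=Rh_*\psi_{s\circ h}(\QQ_M[n])=\psi_s(Rh_*\QQ_M[n]).
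\]
The last complex depends only on the restriction of $Rh_*\QQ_M[n]$ to
$T\setminus E_0$, which is perverse. Hence $Rh_*\QQ_E[n-1]$ is perverse.

Suppose that $B\subset E$ is an irreducible component of the union of the
contracted curves, and put $e=\dim B-\dim h(B)$. The sheaf $R^{2e}h_*\QQ_E$ is
non-zero at every point of $h(B)$. Perversity gives $\dim h(B)\le n-1-2e$, that
is, $\dim B+e\le n-1$. But Lemma \ref{IW} gives $e\ge n-\dim B$, a
contradiction.
\end{proof}

For small contractions of fourfolds, the conclusion of the next proposition is
due to Kawamata \cite{Ka1}, who needs no assumption on $W$.

\begin{prop}\label{equality}
Under the assumptions of Theorem \ref{birational} we have $d\ge r$. If $d=r$,
then $F\cong\PP^d$, $N|_F\cong\OO(-1)^{\oplus d}$ and $\iota=1$.
\end{prop}

\begin{proof}
In each of the three cases $\EE|_F$ is nef. Take a slice $X'\to Y'$; it is an
isomorphism outside $F$. Lemma \ref{IW} with $B=F$ gives $d\ge r+\ell-1\ge r$.

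Let $d=r$. Then $\ell=1$, so $\iota=1$, and the curves $C$ of the family through
the general point $x$ sweep out a dense subset of $F$. Let $\tilde F\to F$ be a
resolution. The strict transform $\tilde C$ of a general $C$ moves in a
dominating family with a fixed point. It is therefore very free
\cite[II.3.10]{Ko}, and $-K_{\tilde F}\cdot\tilde C\ge d+1$. Since $F$ has
canonical singularities, $-K_F\cdot C\ge d+1$ as well.

The ample Cartier divisor $H=-K_X|_F$ has $H\cdot C=1$, so $K_F+dH$ is not nef.
By \cite[Theorem 1]{Fu}, the only polarized variety with rational Gorenstein
singularities which has this property is $(\PP^d,\OO(1))$. Adjunction gives
$\det\EE|_F=\OO(d)$.

As $F$ is now smooth, Lemma \ref{ample} applies to the slice and shows that
$\EE|_F$ is ample. Its splitting type on every line is thus $(1,\dots,1)$, and
$\EE|_F\cong\OO(1)^{\oplus d}$ by \cite[Chapter I, Theorem 3.2.1]{OSS}.
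\end{proof}

An ample bundle need not be globally generated, so in case (b) we need a
substitute for Lemma \ref{key}. It is provided by the vanishing theorem of Le
Potier and Sommese (see \cite[Section 7.3]{La}), whose usual proof extends to
rational singularities.

\begin{lem}\label{LP}
Assume that $\EE$ is $w$-ample, and let $A$ be a $w$-nef line bundle on $W$.
Then
\[
R^qw_*(\omega_W\otimes\Lambda^p\EE\otimes A)=0
\qquad\text{for }1\le p\le r\text{ and }q>r-p .
\]
\end{lem}

\begin{proof}
Let $\pi\colon Q=\PP(\EE)\to W$ be the projection. After twisting $A$ by the
pull-back of a sufficiently ample line bundle on $Z$, we may assume that
$\OO(p)\otimes\pi^*A$ is ample, and it is enough to prove the vanishing of
$H^q(W,\omega_W\otimes\Lambda^p\EE\otimes A)$.

Put $a=\dim W+p-1$. The Akizuki--Nakano theorem for the Du Bois complex
\cite[V.5.1]{GNPP} gives
\begin{equation}\label{nakano}
H^q\bigl(Q,\underline\Omega^a_Q\otimes\OO(p)\otimes\pi^*A\bigr)=0
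\qquad\text{if }a+q>\dim Q,
\end{equation}
that is, if $q>r-p$.

Choose a hyperresolution $W_\bullet\to W$ whose only component of dimension
$\dim W$ is a resolution $\tilde W$, in degree zero. Its pull-back to $Q$
computes $\underline\Omega^a_Q$. For a component $T$ of $W_\bullet$, with
$Q_T=Q\times_WT$, the bundle $\Omega^a_{Q_T}$ has a filtration with quotients
$\Omega^i_T\otimes\Omega^{a-i}_{Q_T/T}$, where $i\le\dim T$. By Bott's formula,
the derived direct image of $\Omega^b_{Q_T/T}(p)$ on $T$ is zero for $b\ge p$,
and is $\Lambda^p\EE$ for $b=p-1$.

So only $T=\tilde W$ and $i=\dim W$ contribute, and the group in \eqref{nakano}
equals $H^q(\tilde W,\omega_{\tilde W}\otimes\Lambda^p\EE\otimes A)$. This is
the required group, because $W$ has rational singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
By Proposition \ref{equality} we have $d\ge r\ge1$. By Lemma \ref{formal} it
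suffices to prove $(V_k)$ for $0\le k<\iota$.

Assume (a). If $d>r$, choose $U$ such that $f$ is an isomorphism over
$U\setminus S$. The left hand side of \eqref{defect} is then $n$, and the right
hand side is $n+d-r$. So $\nu=1$ by Proposition \ref{connected}. If $d=r$, then
$\nu=1$ and $\iota=1$ by Proposition \ref{equality}. In both cases Lemma
\ref{key} gives what we need.

By Lemma \ref{ample}, applied over a neighbourhood of $S$, condition (c) implies
(b). So assume (b). Fix $1\le p\le r$ and $0\le k<\iota$, and put
\[
C=Rw_*(\Lambda^pN\otimes L^{-k}).
\]
We bound the cohomological degrees of $C$ from both sides. Since
$\det N\cong\omega_W\otimes\omega_X^{-1}$, we have
\[
\Lambda^pN\otimes L^{-k}\cong
\omega_W\otimes\Lambda^{r-p}\EE\otimes(\omega_X^{-1}\otimes L^{-k}),
\]
and the last factor is $w$-ample. Thus $C$ lies in degrees $\le p$, by Lemma
\ref{LP} if $p<r$ and by Kawamata--Viehweg vanishing if $p=r$.

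On the other hand, Grothendieck duality gives
\[
C\cong R\mathcal Hom_Z(C',\omega_Z)[-d],\qquad
C'=Rw_*(\omega_W\otimes\Lambda^p\EE\otimes L^k).
\]
By Lemma \ref{LP}, $C'$ lies in degrees $\le r-p$. Hence $C$ lies in degrees
$\ge p+d-r$, and
\[
\mathcal H^{p+d-r}(C)=\mathcal Hom_Z(\mathcal H^{r-p}(C'),\omega_Z)
\]
is torsion free.

If $d>r$, the two ranges are disjoint, and $C=0$. If $d=r$, then $C$ is a shift
of a torsion free sheaf, and $k=0$. By Proposition \ref{equality},
$\Lambda^pN|_F$ is a sum of copies of $\OO_{\PP^d}(-p)$, which has no
cohomology. So $C$ vanishes generically, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flip}]
Let $\sigma\colon M\to X$ be the blow-up along $W$, and $\tau\colon M\to X^+$ the
induced morphism. The variety $M$ is a local complete intersection which is
smooth in codimension one, hence normal. Its exceptional divisor $E=\PP(\EE)$ is
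irreducible. So
\[
\tau^*K_{X^+}=\sigma^*K_X-aE
\]
for some $a\in\QQ$. The left hand side is nef over $Y$. Intersecting it with a
line in a fibre of $\sigma$ shows that $a\ge0$. For small $\varepsilon>0$, the
divisor $-\sigma^*K_X-\varepsilon E$ is ample over $Y$. Adding
$\tau^*K_{X^+}$, we find that $-(a+\varepsilon)E$ is ample over $Y$. Thus $\EE$
is $w$-ample, and Theorem \ref{birational}(b) applies.
\end{proof}

\end{document}
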